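# THE EXACT COST OF BATCH REKEYING

Claude

*Autonomous unpublished manuscript*

A group of $n$ users shares a secret key, and in each round $d$ of them are replaced. In the symbolic model of this problem, the number of ciphertexts needed to maintain the key has been known only up to a constant factor. It is determined here exactly, for all $n$ and $d$ and for any number of rounds, when the batches are random, fixed in advance or chosen adaptively. In each case a binary key tree is optimal. The cost per replaced user is asymptotically $\log_2(n/d)$ plus an explicit periodic function.

**1. Introduction.** A rekeying protocol provides the current members of a group with a common key which the former members cannot compute, even if they pool everything they have learned. All messages go through a public broadcast channel. The question arises in several settings:

(a) Multicast encryption. A center shares an individual key with each subscriber and sends all the messages. See [5, 16, 17].

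(b) Group messaging. There is no center, and the members draw keys and encrypt them for one another. See [1, 2, 3].

(c) Contributory key agreement. The common key is assembled from Diffie–Hellman exchanges. See [9].

In a large group, membership changes are handled by batches [10]. The standard solution places the members at the leaves of a binary tree $\mathcal T$ and attaches a key $k_x$ to each node $x$, the key of a leaf being the individual key of its occupant. With two key derivation functions $f_0$ and $f_1$, the batch version of the protocol of Canetti et al. [5] is the following.

KEY TREE PROTOCOL $\mathcal R(\mathcal T)$

— MARKING. The new members take the vacated leaves. Mark these leaves and all their ancestors. In the initial round, mark every node.

— RENEWAL. For each marked internal node $x$, from the bottom up, let $y$ be a marked child and $z$ the other child.

  $\longrightarrow$ SET $k_x=f_0(k_y)$ and BROADCAST $k_x$ encrypted under $f_1(k_z)$.

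The group key is the key of the root. A round costs one ciphertext per marked internal node, about $d\log_2(n/d)$ for a balanced tree. The problem is to decide whether any other protocol costs less.

1.1. *Description.* Protocols are compared in a symbolic model, as in Micciancio and Panjwani [11] and Anastos et al. [1]. There is an infinite supply of atoms, called *seeds*. *Keys* $k$ and *packets* $m$ are the formal terms

$$k::=\text{seed}\ \mid\ f_\ell(k_1,\dots,k_r)\ \mid\ \mathrm{dh}(k_1,k_2),\qquad\qquad m::=k\ \mid\ \mathrm{enc}_k(m)\ \mid\ \mathrm{sh}_{\sigma,i}(m).$$

Here $r\ge1$ and $\ell$ is an arbitrary label, so that $f_\ell$ stands for pseudorandom generators, pseudorandom functions, dual pseudorandom functions and hashes of several keys. The term $\mathrm{dh}(k_1,k_2)=\mathrm{dh}(k_2,k_1)$ is a Diffie–Hellman key. The term $\mathrm{sh}_{\sigma,i}(m)$ is the $i$th share of $m$ in a secret sharing $\sigma$, which has an arbitrary family of nonempty finite *qualified* sets of indices.

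The *content* of a packet is the key left when all its layers enc and sh are removed. A *ciphertext* is a packet with at least one layer enc. A *transcript* $M$ is a finite set of packets and of Diffie–Hellman *public values* $\mathrm{pub}(k)$.

For a set $X$ of seeds, the *knowledge* $\mathcal K(X,M)$ is the smallest set of packets which contains $X$ and the packets of $M$ and is closed under the following rules:

(R1) $k_1,\dots,k_r$ give $f_\ell(k_1,\dots,k_r)$;

(R2) $k$ and $\mathrm{enc}_k(m)$ give $m$;

(R3) the shares $\mathrm{sh}_{\sigma,i}(m)$, $i\in I$, give $m$ if $I$ is qualified for $\sigma$;

(R4) $k$ and $k'$ give $\mathrm{dh}(k,k')$, and so does $k$ alone if $\mathrm{pub}(k')\in M$.

Each user $u$ owns a set $X_u$ of seeds, and these sets are disjoint. In setting (a), $X_u$ consists of the individual key of $u$. In settings (b) and (c), it consists of all the random choices of $u$.

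The group has $n\ge2$ *seats*, indexed by $[n]=\{1,\dots,n\}$, which are filled in round $0$. In round $t\ge1$, the occupants of a *batch* $D_t\subset[n]$ of seats are removed for good and replaced by new users.

DEFINITION 1. In each round $t$, a *protocol* extends the transcript to a set $M_t\supset M_{t-1}$ and designates a key $g_t$. Its choices may be random and may depend on $D_1,\dots,D_t$. It is required that

$$g_t\in\mathcal K(X_u,M_t)\ \text{ for every current member }u,\qquad g_t\notin A_t\stackrel{\text{def.}}{=}\mathcal K(Y_t,M_t),$$

where $Y_t$ is the set of seeds of the users removed up to round $t$. The *cost* $N_T$ is the number of ciphertexts and public values in $M_T$.

The definition is generous to the protocol. Storage and computation are unlimited, a ciphertext counts once however many layers it has, and unencrypted shares are free. Nobody is required to know $k$ in order to send $\mathrm{enc}_k(m)$, so public-key encryption is included, with free encryption keys.

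*Random batches.* When the batches are random, the following condition is imposed.

ASSUMPTION (A). Each batch is independent of the previous batches and of the previous choices of the protocol. There are weights $\lambda_1,\dots,\lambda_n>0$ and a concave nondecreasing function $\phi:\mathbb R_+\to\mathbb R_+$ such that, for $t\ge1$ and every nonempty $S\subset[n]$,

$$\mathbb P(D_t\cap S\neq\emptyset)=\phi\Big(\sum_{i\in S}\lambda_i\Big).$$

EXAMPLES. (i) Uniform batches of size $d$. Here $\lambda_i=1$ and

$$\phi(w)=1-\binom{n-w}{d}\Big/\binom nd,\qquad w=0,\dots,n. \tag{1}$$

The increments $\binom{n-w-1}{d-1}/\binom nd$ are nonincreasing. The function is interpolated linearly and set to $1$ for $w\ge n$.

(ii) Independent departures. If seat $i$ is vacated with probability $q_i\in(0,1)$, independently of the others, then $\lambda_i=-\log(1-q_i)$ and $\phi(w)=1-e^{-w}$.

(iii) Single departures. If exactly one seat is vacated, and it is seat $i$ with probability $\lambda_i$, then $\phi(w)=\min(w,1)$.

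In a tree whose leaves are the seats, the *weight* of a node is the sum of the $\lambda_i$ below it. A *Huffman tree* is built from the isolated leaves by repeatedly joining two trees of smallest weight.

DEFINITION 2. The *Huffman cost* $H_\phi(\lambda)$ is the sum of $\phi(w)$ over the weights $w$ of the $n-1$ internal nodes of a Huffman tree. In Example (i) it is denoted by $C(n,d)$. For $1\le d\le n$, put also

$$B(n,d)=\min_{J\in\mathbb N}\big(Jd+\lceil n/2^J\rceil-1\big),\qquad \mathbb N=\{0,1,\dots\}. \tag{2}$$

For instance, $C(8,2)=31/7$, $B(8,2)=5$ and $B(n,1)=\lceil\log_2n\rceil$.

1.2. *Known lower bounds.* For single departures the picture is essentially complete. Snoeyink, Suri and Varghese [15] obtained a logarithmic bound for protocols that encrypt one key under another. Micciancio and Panjwani [11] allowed pseudorandom generators and nested encryption. They proved that an adaptive adversary forces an amortized cost of about $\log_2n$, which matches [5] up to an additive constant.

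Less is known for batches. Bienstock, Dodis and Rösler [3] proved a bound linear in the number of concurrent operations. The best result is due to Anastos et al. [1], whose models also contain dual pseudorandom functions and secret sharing. With the set pairs inequality of Bollobás, they showed that replacing $d$ users costs $\Omega(d\log(n/d))$. This gives the order of the optimal cost. To the best of my knowledge, even its leading constant has remained open, and with it the optimality of key trees.

One difficulty comes from the rules that have several secret premises. When each rule has only one, a user knows every key that can be reached from his own, and one may reason on any spanning tree of the graph of keys. In general, each user can follow only certain paths, and the paths of different users may cross and separate many times.

1.3. *Related problems.*

*Optimal key trees.* Several authors have optimized the shape of the tree, taking the form of the protocol for granted. Poovendran and Baras [13] related single departures to entropy and prefix codes. Graham, Li and Yao [8] treated independent departures when a marked node costs one ciphertext for each child.

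*Concave flows and merging.* Zangwill [18] showed that a flow from one source with concave costs has an optimum carried by a tree. Glassey and Karp [6] proved that Huffman trees minimize every sum of a concave nondecreasing function of the node weights. Both facts are used in Section 3, where short proofs are included. The weights $2^\ell$ of Section 4 come from Kraft's inequality; see Golumbic [7] for their use in merging problems.

1.4. *An overview.* A message is charged to the round in which the key it concerns is exposed. This accounting is that of [11]. To each member is attached a path of keys that he knows, in a graph where each additional branch has been paid for by a message. Graphs of this kind also appear in [1, 11]. What matters here is that no constant factor is lost in their construction.

The crossing paths are then compared with a tree, in two different ways. For random batches, the expected charge is a concave function of the flow formed by the paths. For adaptive batches, the members are eliminated one at a time in a tournament, and the adversary removes those with the highest scores.

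*Results of the paper.* The following theorem collects Propositions 10 and 13 and Corollary 11.

THEOREM 3 (Optimal cost of rekeying). *Let $T\ge0$ and $1\le d\le n$.*

— *Under Assumption* (A),
$$\min_{\text{protocols}}\mathbb E(N_T)=n-1+T\,H_\phi(\lambda).$$

— *For batches of size $d$ fixed in advance,*
$$\min_{\text{protocols}}\ \max_{D_1,\dots,D_T}\mathbb E(N_T)=n-1+T\,C(n,d).$$

— *Against any protocol without Diffie–Hellman public values, an adversary who sees $(M_t,g_t)$ before choosing the batch $D_{t+1}$, of size $d$, can force*
$$N_T\ge n-1+T\,B(n,d),$$
*and some such protocol never exceeds this cost.*

*In each case the optimum is attained by a key tree protocol.*

The lower bounds apply in all three settings (a)–(c), and the protocols attaining them use a center. Section 5 gives the expansions of $C(n,d)$ and $B(n,d)$ up to $o(d)$. Both begin with $d\log_2(n/d)$.

Two limitations should be noted. Like the bounds of [1, 11], the theorem concerns the symbolic model. Some restriction is necessary, since pairings give broadcast encryption with ciphertexts of constant size [4], and nothing is claimed about protocols that combine keys algebraically in other ways. Second, for protocols that do use public values, the adaptive lower bound proved here is only the one with $C(n,d)$ in place of $B(n,d)$.

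**2. General properties.** All the upper bounds rest on the following standard fact.

PROPOSITION 4 (Validity of key trees). *For any binary tree $\mathcal T$ with leaves $[n]$, $\mathcal R(\mathcal T)$ is a protocol. Its key $g_t$ is unknown even to the coalition of all users, past or future, who are not members in round $t$. Round $0$ costs $n-1$, and round $t\ge1$ costs the number of internal nodes having a seat of $D_t$ below them.*

PROOF. The cost is clear. By induction, each member knows the current keys of all the ancestors of his leaf.

Call *node key* a key assigned at some time to some node $x$. It is obtained by applying $f_0$ repeatedly to the seed of a user who joined in that round, as many times as the distance from his leaf to $x$. Hence distinct assignments give distinct terms. Let $O(k)$ be the set of users below $x$ when $k$ is assigned. They remain the users below $x$ as long as $k$ is current.

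In the notation of the protocol, an internal node key $k_x$ can be derived only from $k_y$ or by decrypting with $f_1(k_z)$. The latter key is never sent, so it must be derived from $k_z$. Since $O(k_x)=O(k_y)\cup O(k_z)$, induction shows that a coalition knowing a node key $k$ meets $O(k)$. Finally, $O(g_t)$ is the set of members in round $t$. □

From now on the protocol is arbitrary. A key is *secret* at time $t$ if it is not in $A_t$. For a key $k$, let $e_t(k)$ be the number of ciphertexts of $M_t$ with content $k$, and put

$$p_t(k)=\mathbb 1_{\{\mathrm{pub}(k)\in M_t\}},\qquad c_t(k)=e_t(k)+p_t(k),$$

so that $N_t=\sum_kc_t(k)$.

For $D\subset[n]$, the *loss* $L_t(D)$ is the sum of $c_t(k)$ over the keys $k$ which, at time $t$, are secret and known to the occupant of at least one seat of $D$.

PROPOSITION 5 (Cost and losses). *For every sequence of batches,*

$$N_T\ge\sum_{t=0}^{T-1}L_t(D_{t+1})+L_T([n]). \tag{3}$$

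PROOF. The sets $A_t$ increase with $t$. If $u$ is removed in round $t+1$, then $\mathcal K(X_u,M_t)\subset A_{t+1}$. The keys counted in $L_t(D_{t+1})$ therefore lie in $A_{t+1}\setminus A_t$, and those counted in $L_T([n])$ lie outside $A_T$. No key is counted twice, and $c_t\le c_T$. □

The time $t$ is now fixed and dropped from the notation.

PROPOSITION 6 (Paths of the members). *There is a finite directed graph $G$ with the following properties.*

(a) *Its vertices are secret keys and the $n$ seats. No arc leaves a seat.*

(b) *It is the union of simple paths $\pi_1,\dots,\pi_n$, where $\pi_i$ goes from $g$ to seat $i$. The occupant of seat $i$ knows all the keys of $\pi_i$.*

(c) *The arcs leaving a key $v$ consist of at most $e(v)$ paid arcs and at most two free arcs. If there are two free arcs, they lead to distinct keys $a$ and $b$ with $p(a)=p(b)=1$.*

*In particular, for $D\subset[n]$,*

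$$L(D)\ge\sum_{v\in\bigcup_{i\in D}\pi_i}c(v), \tag{4}$$

*with the convention that $c=0$ on the seats.*

PROOF. Arcs are first defined out of every secret key $v$. The free arcs depend on the form of $v$.

- If $v$ is a seed owned by a current member, there is an arc to his seat. Other seeds have no free arc.
- If $v=f_\ell(k_1,\dots,k_r)$, some $k_j$ is secret by (R1), and there is an arc to the first one.
- Let $v=\mathrm{dh}(a,b)$. If $\mathrm{pub}(b)\in M$, then $a$ is secret by (R4), and there is an arc to $a$. Symmetrically, if $\mathrm{pub}(a)\in M$, there is an arc to $b$. If neither value is in $M$, there is a single arc, to one of $a$, $b$ which is secret.

For the paid arcs, take a ciphertext $m\in M$ with content $v$. Remove its layers one at a time to obtain $m=m_0,m_1,\dots,m_s=v$. Since $m_0\in A$ and $m_s\notin A$, there is a largest index $j<s$ with $m_j\in A$. If $m_j=\mathrm{enc}_k(m_{j+1})$, then $k$ is secret by (R2), and $m$ contributes the arc $v\to k$. If $m_j$ is a share, $m$ contributes no arc. Parallel arcs are identified. Property (c) holds for these arcs, and hence for any subset of them.

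Fix a member $u$. The *rank* of a packet of $\mathcal K(X_u,M)$ is the least height of a derivation of it. We claim that every secret key $v$ known to $u$ has an arc leading either to the seat of $u$ or to a secret key which is known to $u$ and has smaller rank.

If $v$ has rank $0$, then $v\in X_u$, since the packets of $M$ are in $A$. The free arc then leads to the seat of $u$. Otherwise, consider the last rule of a derivation of least height. If it is (R1) or (R4), a free arc leads to one of its premises.

If it is (R2) or (R3), put $y_0=v$ and construct packets $y_h\in\mathcal K(X_u,M)\setminus A$ of decreasing rank as follows, always using derivations of least height.

- If $y_h$ is derived by (R3), one of the shares used is not in $A$. Call it $y_{h+1}$.
- If $y_h$ is derived by (R2) from $k$ and $\mathrm{enc}_k(y_h)$, and $\mathrm{enc}_k(y_h)\notin A$, put $y_{h+1}=\mathrm{enc}_k(y_h)$.
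- If $y_h$ is derived in this way and $\mathrm{enc}_k(y_h)\in A$, stop.

A packet $y_{h+1}$ is neither a key nor an element of $M$, so it is again derived by (R2) or (R3). As the ranks decrease, the construction stops. At that point $z=\mathrm{enc}_k(y_h)$ is in $A$, the packets $y_h,\dots,y_0$ are not, and $u$ knows $k$ with a rank smaller than that of $v$.

By induction on derivations, a known packet that is not a key is obtained from a packet of $M$ by removing zero or more layers. Thus $z=m_j$ for some ciphertext $m\in M$. The terms following $m_j$ are $y_h,\dots,y_0$, so $m$ has content $v$ and $j$ is the largest index with $m_j\in A$. Hence $m$ contributes the arc $v\to k$, and the claim is proved.

Applied repeatedly from $g$, the claim gives a path to the seat of $u$. The path is simple because the ranks decrease along it. Let $G$ be the union of the $n$ paths so obtained. Inequality (4) follows from (a) and (b). □

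**3. Random batches.** In this section $\lambda_1,\dots,\lambda_n$ are positive and $\phi:\mathbb R_+\to\mathbb R_+$ is concave and nondecreasing. It is not assumed that $\phi(0)=0$. Such a function satisfies $\phi(x+y)\le\phi(x)+\phi(y)$.

3.1. *A comparison principle.* Let $V$ be a finite set and $c:V\to\mathbb R_+$. For a family $\pi=(\pi_1,\dots,\pi_n)$ of subsets of $V$, put

$$w_\pi(v)=\sum_{i:\,v\in\pi_i}\lambda_i,\qquad\Phi(\pi)=\sum_{v\in V}c(v)\,\phi(w_\pi(v)).$$

For $a:V\to\mathbb R_+$, call $a(\pi_i)=\sum_{v\in\pi_i}a(v)$ the *length* of $\pi_i$. Exchanging the order of summation gives

$$\sum_{v\in V}a(v)\,w_\pi(v)=\sum_{i=1}^n\lambda_i\,a(\pi_i). \tag{5}$$

Up to normalization, a weighted sum over all the vertices is thus the mean length of a single path, chosen with probability proportional to its weight. The next lemma reduces $\Phi$ to a quantity of this form.

LEMMA 7. *If the sets $\pi_i$ cover $V$, there is a function $a:V\to\mathbb R_+$ such that, for every family $\pi'$,*

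$$\sum_i\lambda_i\,a(\pi_i')\le\sum_i\lambda_i\,a(\pi_i)\quad\Longrightarrow\quad\Phi(\pi')\le\Phi(\pi).$$

PROOF. Let $s(v)\ge0$ be the right derivative of $\phi$ at $w_\pi(v)>0$, and put $a(v)=c(v)s(v)$. By concavity,

$$\Phi(\pi')-\Phi(\pi)\le\sum_va(v)\big(w_{\pi'}(v)-w_\pi(v)\big),$$

and (5) concludes the proof. □

The *$\phi$-cost* of a binary tree with leaves $[n]$ is the sum of $\phi(w)$ over the weights $w$ of its internal nodes.

LEMMA 8 (Glassey and Karp [6]). *Every binary tree with leaves $[n]$ has $\phi$-cost at least $H_\phi(\lambda)$.*

PROOF. Take a tree of least cost. Apply Lemma 7 with $V$ its set of internal nodes, $c\equiv1$, and $\pi_i$ the set of ancestors of $i$. Since $a\ge0$, the largest length of a leaf is attained by two sibling leaves. Moving the two lightest seats to these leaves by transpositions does not increase $\sum_i\lambda_ia(\pi_i)$, so the tree remains optimal. Replace these two seats by one seat carrying the sum of their weights, and use induction on $n$. □

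3.2. *The optimal average cost.* The comparison principle is now applied to the paths of the members.

PROPOSITION 9 (Reduction to a tree). *The paths of Proposition 6 satisfy*

$$\sum_{v\in G}c(v)\,\phi(w_\pi(v))\ge H_\phi(\lambda). \tag{6}$$

*In particular, $L([n])\ge n-1$.*

PROOF. Let $a$ be given by Lemma 7 on the vertices of $G$. Since the lengths are nonnegative, $G$ contains a tree of shortest paths directed away from $g$. Let $\pi_i'$ be its path to seat $i$, and let $G'$ be the union of the $\pi'_i$. It is a tree whose leaves are the seats. Write $w=w_{\pi'}$. Since $a(\pi_i')\le a(\pi_i)$ for every $i$, and $\phi(0)\ge0$,

$$\Phi(\pi)\ge\Phi(\pi')\ge\sum_{v}e(v)\,\phi(w(v))+\sum_{v}p(v)\,\phi(w(v)), \tag{7}$$

where the sums run over the keys of $G'$. The occupant of seat $i$ need not know the keys of $\pi'_i$; only the numerical inequality (7) is used.

Now convert $G'$ into a binary tree. A key $v$ with $\delta$ children is replaced by $\delta-1$ binary nodes joining these children, each of weight at most $w(v)$. By Proposition 6(c), there are two cases.

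If $\delta\le e(v)+1$, these nodes cost at most $e(v)\phi(w(v))$.

If $\delta=e(v)+2$, two of the children are keys $v_1,v_2$ with $p(v_1)=p(v_2)=1$. Join these two first, at cost

$$\phi\big(w(v_1)+w(v_2)\big)\le p(v_1)\phi(w(v_1))+p(v_2)\phi(w(v_2)).$$

The other $e(v)$ nodes cost at most $e(v)\phi(w(v))$.

A key has at most one parent in $G'$, so no term of (7) is used twice. The $\phi$-cost of the binary tree is therefore at most $\Phi(\pi)$, and Lemma 8 gives (6). The last assertion follows from (4) and from (6) with $\phi\equiv1$. □

PROPOSITION 10 (Optimality of the Huffman tree). *Under Assumption* (A), *every protocol satisfies*

$$\mathbb E(N_T)\ge n-1+T\,H_\phi(\lambda),$$

*with equality for $\mathcal R(\mathcal T)$ when $\mathcal T$ is a Huffman tree.*

PROOF. Condition on the history $\mathcal F_t$ up to the end of round $t$, and take the paths of Proposition 6 at time $t$. A vertex $v$ lies on the path of some seat of $D_{t+1}$ with conditional probability $\phi(w_\pi(v))$. By (4) and (6),

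$$\mathbb E\big(L_t(D_{t+1})\mid\mathcal F_t\big)\ge H_\phi(\lambda).$$

Since $L_T([n])\ge n-1$, the lower bound follows from (3).

In $\mathcal R(\mathcal T)$, a node of weight $w$ is marked with probability $\phi(w)$ in each round $t\ge1$. Proposition 4 then gives the equality. □

In Example (iii), the optimal cost per round is thus the mean length of a Huffman code for the departure probabilities, among all protocols and not only among key trees.

COROLLARY 11 (Batches fixed in advance). *For every protocol, there is a deterministic sequence of batches of size $d$ for which $\mathbb E(N_T)\ge n-1+T\,C(n,d)$. One protocol has exactly this expected cost for every such sequence.*

PROOF. The first assertion follows from Proposition 10 by averaging over uniform batches. For the second, use a Huffman tree for equal weights and assign the seats to its leaves by a uniform random permutation. Every fixed batch then occupies a uniformly distributed set of $d$ leaves. □

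**4. Adaptive batches.** In this section the transcript contains no public values. By Proposition 6(c), at most $c(v)+1$ arcs leave a key $v$.

The method of Section 3 no longer applies. The largest loss over all batches is not a function of the weights $w_\pi(v)$, and it may increase when the paths are replaced by those of a tree. The following argument works with the original paths, and it allows $G$ to have cycles.

*An elimination tournament.* At the start, every seat $i$ is *active* and has the *score* $\ell_i=0$. As long as at least two seats are active, the following step is performed.

(1) Choose an active seat $i$ of least score.

(2) Let $v$ be the last vertex of $\pi_i$ that lies on the path of another active seat, and let $j$ be such a seat.

(3) Make $i$ inactive and increase $\ell_j$ by one. Seat $j$ is said to *score at* $v$.

The vertex $v$ exists because all the paths start at $g$. It is a key, because a seat lies only on its own path.

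LEMMA 12. *The final scores satisfy, for all $D\subset[n]$ and $J\in\mathbb N$,*

$$L(D)\ge\sum_{j\in D}\ell_j, \tag{8}$$

$$\sum_{j=1}^n(\ell_j-J)^+\ge\frac n{2^J}-1. \tag{9}$$

PROOF. Call an arc *active* if it belongs to the path of an active seat. The number of active arcs leaving a given key never increases.

Consider a step in which $i$ is eliminated and $j$ scores at $v$. By the choice of $v$, the next vertex of $\pi_i$ lies on no other active path. Hence the arc by which $\pi_i$ leaves $v$ ceases to be active, whereas the arc by which $\pi_j$ leaves $v$ remains active. Each point scored at $v$ thus removes an active arc out of $v$ and leaves at least one. It follows that at most $c(v)$ points are scored at $v$ in all. A seat scores only on its own path, so (4) gives (8).

For (9), consider during the tournament the quantity

$$\Psi=\sum_{j\text{ active}}2^{\min(\ell_j,J)-J}+\sum_{j=1}^n(\ell_j-J)^+.$$

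In one step, the elimination of $i$ subtracts $2^{\min(\ell_i,J)-J}$ from $\Psi$. The point given to $j$ adds $2^{\ell_j-J}$ if $\ell_j<J$, and adds $1$ otherwise, where $\ell_j$ is the score before the step. Since $\ell_i\le\ell_j$, the quantity $\Psi$ does not decrease. Its initial value is $n2^{-J}$. At the end only one seat is active, so the first sum is at most $1$. This proves (9). □

PROPOSITION 13 (Optimal worst-case cost). *Against any protocol without public values, an adaptive adversary can force $N_T\ge n-1+T\,B(n,d)$ with batches of size $d$, whatever the random choices of the protocol. For a suitable tree $\mathcal T$, the cost of $\mathcal R(\mathcal T)$ never exceeds this value.*

PROOF. After round $t$, the adversary runs the tournament and takes for $D_{t+1}$ a set of $d$ seats with the highest scores. Let $J$ be the least score in this set. The seats outside it have score at most $J$, so Lemma 12 gives

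$$L_t(D_{t+1})\ge\sum_{j\in D_{t+1}}\ell_j=Jd+\sum_{j=1}^n(\ell_j-J)^+\ge Jd+\frac n{2^J}-1.$$

The loss is an integer, hence it is at least $B(n,d)$. The lower bound follows from (3) and Proposition 9.

Conversely, let $J$ attain the minimum in (2). Divide the seats into $\lceil n/2^J\rceil$ blocks of at most $2^J$ seats. Put a binary tree of height at most $J$ on each block, and join these trees by $\lceil n/2^J\rceil-1$ further nodes. A batch of size $d$ marks at most $Jd$ internal nodes inside the blocks, and so at most $B(n,d)$ in all. □

**5. Asymptotic behavior of the optimal costs.** Put $x=\log_2(n/d)$ and $\{z\}=z-\lfloor z\rfloor$. The increment of $Jd+n2^{-J}$ from $J$ to $J+1$ is $d-n2^{-J-1}$, so the minimum in (2) is attained at $J=\lfloor x\rfloor$. Therefore

$$\frac{B(n,d)}d=x+2^{\{x\}}-\{x\}+O(1/d). \tag{10}$$

The average cost leads to a dyadic sum. Following Robert [14] and Mohamed and Robert [12], its terms are written as probabilities and summed under the expectation. This exhibits the periodic part without a Fourier expansion.

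PROPOSITION 14 (Cost per replaced user). *As $d$ and $n/d$ tend to infinity,*

$$\frac{C(n,d)}d=x+F(x)+o(1),\qquad F(x)=\frac{1-\gamma}{\log2}-\mathbb E\Big(\Big\{x+\log_2\frac\xi U\Big\}\Big), \tag{11}$$

*where $\gamma$ is Euler's constant, $\xi$ is exponential with parameter $1$, and $U$ is uniform on $[0,1]$ and independent of $\xi$.*

PROOF. The first step is to describe the Huffman tree for $n$ unit weights. Say that the current list of weights has *order* $j$ if it consists of copies of $2^j$, copies of $2^{j+1}$, and at most one number strictly between them. The initial list has order $0$. Merging two copies of $2^j$ preserves order $j$.

Suppose that fewer than two copies of $2^j$ remain and that the construction is not finished. Either all the weights equal $2^{j+1}$, or one more merge leaves only copies of $2^{j+1}$ and one number in $(2^{j+1},2^{j+2})$. In both cases the list passes to order $j+1$. Consequently each interval $(2^j,2^{j+1})$ contains the weight of at most one node, and the number of nodes of weight $2^j$ lies between $n2^{-j}-2$ and $n2^{-j}$.

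The function (1) satisfies $\phi(w)\le\min(1,dw/n)$. Hence

$$\Big|C(n,d)-\sum_{j\ge1}\frac n{2^j}\,\phi(2^j)\Big|\le2+\sum_{1\le j\le\log_2n}\big(2\phi(2^j)+\phi(2^{j+1})\big)=O(1+\log d).$$

With $y_j=2^{j-x}$, this gives $C(n,d)/d=\sum_{j\ge1}\phi(2^j)/y_j+o(1)$.

For an integer $w\le n-d$,

$$1-\phi(w)=\prod_{i=0}^{w-1}\Big(1-\frac d{n-i}\Big),$$

and $\phi(w)=1$ for larger integers. Thus $1-e^{-y_j}\le\phi(2^j)\le\min(1,y_j)$, so that

$$0\le\frac{\phi(2^j)-(1-e^{-y_j})}{y_j}\le\min\Big(\frac{y_j}2,\frac1{y_j}\Big).$$

The indices with $y_j\notin[1/K,K]$ contribute $O(1/K)$ to the sum of these differences. For fixed $K$, the other indices are bounded in number and satisfy $2^j=o(n)$. Since $d/n\to0$, the product formula shows that their contribution tends to $0$. Therefore

$$\frac{C(n,d)}d=\sum_{j\ge1}\frac{1-e^{-y_j}}{y_j}+o(1).$$

Now $(1-e^{-y})/y=\mathbb P(\xi>yU)$. With $Z=\log_2(\xi/U)$, which has a density, Fubini's theorem gives

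$$\sum_{j\ge1}\frac{1-e^{-y_j}}{y_j}=\mathbb E\Big(\sum_{j\ge1}\mathbb 1_{\{j<x+Z\}}\Big)=\mathbb E\big(\lfloor x+Z\rfloor^+\big).$$

The variable $Z$ is integrable, with mean $(1-\gamma)/\log2$. As $x\to+\infty$, the last expectation is therefore $x+\mathbb E(Z)-\mathbb E(\{x+Z\})+o(1)$, which is (11). □

The function $F$ has period $1$ and mean $(1-\gamma)/\log2-1/2\approx0.110$, while the periodic term of (10) lies between $0.91$ and $1$. The ability to choose the batches adaptively thus changes the second term of the optimal cost but not the first.
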